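\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{cite}
\usepackage[a4paper,left=2cm,right=2cm,top=2cm,bottom=2cm,includefoot]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[]{Autoresonance of Korteweg--de Vries solitons under a decaying chirped-frequency excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} The Korteweg--de Vries equation on the line is considered under an external or parametric excitation with amplitude $t^{-a}$ and phase $st^{1+b}$. It is proved that such an excitation can hold a soliton in resonance for all time, so that the height of the soliton grows like $t^b$ while the excitation vanishes. Sharp thresholds are found in terms of an effective decay exponent $\sigma$. All solutions are bounded if $\sigma>1$, and phase-locked solutions exist if $\sigma<1$. They fill an open set if $1-b/2<\sigma<2b$, and they are unstable if $\sigma>2b$ or $\sigma<1-b/2$. For a chirped harmonic wave, permanent capture of initially non-resonant solitons is also proved. The proofs combine a linearized Miura transformation, weighted energy estimates and Lyapunov functions for a reduced planar system.
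\end{quote}

\section{Introduction}

This paper deals with a nonlinear wave equation driven by an excitation that fades in time while its frequency grows. The question is whether such an excitation can keep a soliton in resonance forever and raise its amplitude without bound, and whether this happens for an open set of initial data.

Persistent locking of an oscillator to a chirped drive is known as autoresonance; see the survey~\cite{LK08}. Sultanov~\cite{OS21} showed that a drive with amplitude $t^{-a}$ and phase $st^{1+b}$ produces stable phase-locked solutions of unbounded energy in strongly nonlinear planar systems. Noise was added in~\cite{OS24}, and a pair of oscillators with decaying coupling was treated in~\cite{OS26}. All these systems have finitely many degrees of freedom.

Autoresonance of nonlinear waves has been studied by formal asymptotics and by computation~\cite{AMT92,FS98,FS25}. The leading term of a Schr\"odinger soliton that grows under decaying pumping was constructed in~\cite{OK13}. For the forced Korteweg--de Vries (KdV) equation, soliton perturbation theory~\cite{KM77} gives ordinary differential equations that predict trapping by a moving force and include a correction due to radiation~\cite{GPT94,GPS96,ES19}. The rigorous results concern other regimes. Solitons in a potential varying on a long scale $h^{-1}$ were followed in~\cite{DS06,JH11}, on time intervals of length up to $h^{-1}\log h^{-1}$. A single passage through a slowly varying medium was described in~\cite{CM11}, and amplification by a finite factor under non-resonant forcing in~\cite{WH24}. We know of no proof of autoresonance on an infinite time interval for a nonlinear wave equation. The main obstacle is that the soliton radiates. The radiation accumulates and acts back on the phase, while the potential well that holds the phase is very shallow compared with the energy of the soliton.

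Here the problem is solved for the KdV equation. Put $\sigma=a$ for a parametric excitation and $\sigma=a+b$ for an external one. If $\sigma>1$, every solution is bounded (Theorem~\ref{Th1}). If $\sigma<1$ and the profile of the excitation has a nondegenerate minimum, there are phase-locked solitons of height $\asymp t^b$. For $1-b/2<\sigma<2b$ the whole potential well is locked, even in the presence of radiation of any prescribed size (Theorem~\ref{Th2}). For $\sigma>2b$ or $\sigma<1-b/2$ only a null subset of the well is locked (Theorem~\ref{Th3}). The thresholds $\sigma=1$ and $\sigma=2b$ have counterparts in~\cite{OS21}. The threshold $\sigma=1-b/2$ is caused by radiation, and it means that an excitation can fail because it decays too slowly. Finally, a chirped harmonic wave captures solitons that start far from resonance (Theorem~\ref{Th4}).

Several tools are borrowed. The exponential weight and the functional that corrects the phase come from~\cite{TK83,PW94}. The use of the Miura transformation to remove a soliton goes back to~\cite{MV03,BK15}. The Lyapunov function with a small cross term follows~\cite{OS21}, and capture through a separatrix is a classical mechanism~\cite{AKN06}.

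Section~\ref{sec2} introduces the equation and the assumptions. In section~\ref{sec3} the equation is reduced to a planar system coupled to the radiation. Section~\ref{sec4} treats the bounded regime and describes the resonance zone. Existence and stability of locked solitons are the subject of section~\ref{sec5}, and capture is proved in section~\ref{sec6}. Two examples are given in section~\ref{sec7}, and the last section lists what remains open.

\section{Problem statement}\label{sec2}

Consider the equation
\begin{gather}\label{KdV}
u_t+6uu_x+u_{xxx}+t^{-a}\partial_x\big(W(x-S(t))\,u^l\big)=0,\qquad x\in\mathbb R,\quad t\geq t_0>0,
\end{gather}
where $S(t)=st^{1+b}$, $s,b>0$, $a\in\mathbb R$ and $l\in\{0,1\}$. The excitation is external if $l=0$ and parametric if $l=1$. The real function $W$ is smooth and bounded together with all its derivatives. If $l=0$, it is also assumed that $|W^{(j)}(z)|\leq C_je^{-2|z|}$ for all $j\geq0$. The basic example is the chirped wave $W=B\cos z$ with $l=1$. Define
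\begin{gather*}
\lambda(t)=\tfrac12\sqrt{\dot S(t)},\qquad \beta(t)=t^{-a}\big(6/\dot S(t)\big)^{1-l}=\beta_0t^{-\sigma},\qquad \sigma=a+(1-l)b.
\end{gather*}
We assume throughout that $\sigma>0$. Thus $\lambda\asymp t^{b/2}\to\infty$ and $\beta\to0$.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\mathbb R)$. The phase space is $\mathcal X=\{u\in H^3(\mathbb R): e^xu\in L^2(\mathbb R)\}$ with its natural norm. Equation \eqref{KdV} is globally well posed in $\mathcal X$ by standard arguments. Local existence, uniqueness and continuous dependence in $H^3$ follow from the energy method~\cite{BS75,TK83}, which is not affected by smooth lower order terms. Gronwall's inequality, applied in turn to the KdV integrals $\int u^2$, $\int(\frac12u_x^2-u^3)$ and $\int(\frac12u_{xx}^2-5uu_x^2+\frac52u^4)$, bounds the $H^2$ norm on finite intervals, and hence the $H^3$ norm. Kato's estimate of $\int e^{2x}w^2$~\cite{TK83}, where $w$ is a solution or the difference of two solutions, gives the weighted part.

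The unperturbed equation has the solitons $Q_\kappa(x-4\kappa^2t)$, where $Q_\kappa(y)=2\kappa^2\sech^2\kappa y$. A soliton is in resonance with the excitation when $\kappa=\lambda(t)$. A solution of \eqref{KdV} is called \emph{phase-locked} if, as $t\to\infty$,
\begin{gather*}
u(x,t)=Q_{\kappa(t)}\big(x-S(t)-\theta(t)\big)+o(\lambda),\qquad \theta(t)=\cO(1),\qquad \kappa(t)=\lambda+\cO(\sqrt\beta),
\end{gather*}
uniformly in $x$. The height of such a solution is asymptotic to $\dot S/2$, and $\|u\|^2\geq c\,t^{3b/2}$.

For $\sigma\leq1$ the phase $\theta$ will be governed by the potential
\begin{gather*}
\Phi(\theta)=W(\theta)\quad\text{if }\sigma<1,\qquad \Phi(\theta)=W(\theta)+\frac{3b}{2\beta_0}\,\theta\quad\text{if }\sigma=1.
\end{gather*}
The results on phase locking assume that this potential has a well:
\begin{gather}\label{well}
0<\sigma\leq1,\qquad \Phi'(\theta_0)=0,\quad \Phi''(\theta_0)>0\quad\text{for some }\theta_0\in\mathbb R.
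\end{gather}

Below, $R\geq2$ is an arbitrary fixed number and $t_0$ is sufficiently large. The constants $C,c>0$ may depend on $R$ and on the equation, but not on $t_0$ or $t$. The letter $\epsilon$ denotes a small positive exponent that depends only on $\sigma$ and $b$. Inside proofs, $o(\cdot)$ refers to $t_0\to\infty$, uniformly in $t\geq t_0$.

\section{Change of variables}\label{sec3}

\subsection{Moving frame}
Put $z=x-S(t)$. If $l=1$, set $\phi=F=0$ and $V=\beta W(z)$. If $l=0$, we first subtract the non-resonant response to the force. Define
\begin{gather*}
\phi_0=0,\qquad \phi_{j+1}=\dot S^{-1}\big(t^{-a}W+\partial_z^2\phi_j+3\phi_j^2\big).
\end{gather*}
By induction, $\phi_{j+1}-\phi_j$ and its $z$-derivatives are $\cO(\beta\dot S^{-j}e^{-2|z|})$, and a $t$-derivative gains a factor $1/t$. Fix $j\geq1+1/b$ and set $\phi=\phi_j$, $V=6\phi$, $F=-\phi_t+\dot S\partial_z(\phi_j-\phi_{j+1})$. In both cases the substitution $u=\phi(z,t)+v(z,t)$ gives
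\begin{gather}\label{veq}
v_t=\partial_z\big(\dot Sv-v_{zz}-3v^2-Vv\big)+F,
\end{gather}
and for every $i\geq0$
\begin{gather}\label{VF}
|\partial_z^i(V/\beta-W)|+t\,|\partial_z^i\partial_t(V/\beta)|\leq C_i\lambda^{-2},\qquad |\partial_z^iF|\leq C_i\beta t^{-1}e^{-2|z|}.
\end{gather}

\subsection{Amplitude and phase difference}
Write
\begin{gather}\label{dec}
v(z,t)=Q(y)+\eta(y,t),\quad y=z-\theta(t),\quad Q=Q_{\kappa(t)},\qquad \la\eta,Q\ra=\la\eta,Q'\ra=0.
\end{gather}
We call $\eta$ the radiation. The Jacobian of the two constraints with respect to $(\kappa,\theta)$ is nondegenerate when $\|\eta\|_\infty/\kappa^2$ is small. Hence the decomposition can be continued, with parameters that are $C^1$ in $t$ and continuous in the initial data, as long as
\begin{gather}\label{A}
\tfrac9{10}\lambda\leq\kappa\leq R\lambda,\qquad \|\eta\|_\infty\leq\delta\lambda,\qquad\text{and }|\theta|\leq R\text{ if }l=0.
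\end{gather}
The small number $\delta=\delta(R)$ is fixed in Lemma~\ref{Lem2}. In the rest of this section we work on an interval starting at $t_0$ on which \eqref{A} holds.

Let $L=-\partial_y^2+4\kappa^2-6Q$. We have
\begin{gather*}
Q''+3Q^2=4\kappa^2Q,\qquad \|Q\|^2=\tfrac{16}3\kappa^3,\qquad LQ'=0,\qquad L\partial_\kappa Q=-8\kappa Q.
\end{gather*}
Put $m=\dot\theta+\dot S-4\kappa^2-V(\theta,t)$ and $\tilde V=V(\theta+y,t)-V(\theta,t)$, so that $|\tilde V|\leq C\beta\min\{1,|y|\}$. Then \eqref{veq} becomes
\begin{gather}\label{eta}
\eta_t=\partial_yL\eta+mQ'-\dot\kappa\,\partial_\kappa Q-(\tilde VQ)_y+f_y+F,\qquad f=(m-\tilde V-3\eta)\eta.
\end{gather}
Introduce the Hamiltonian
\begin{gather*}
H(\theta,\kappa,t)=\tfrac{32}5\kappa^5-\tfrac83\dot S\kappa^3+\tfrac12\int V(\theta+y,t)Q_\kappa^2(y)\,dy.
\end{gather*}
Differentiation of the constraints in \eqref{dec} gives
\begin{align}
\label{M1}\big(8\kappa^2-\la\partial_\kappa Q,\eta\ra\big)\dot\kappa&=-H_\theta+\la Q',\tilde V\eta+3\eta^2\ra+\la Q,F\ra,\\
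\label{M2}\big(\|Q'\|^2-\la Q'',\eta\ra\big)m&=\la LQ'',\eta\ra-\dot\kappa\la\partial_\kappa Q',\eta\ra-\la Q'',\tilde V(Q+\eta)+3\eta^2\ra-\la Q',F\ra.
\end{align}

Three weighted norms will be used:
\begin{gather*}
\|w\|_+=\|e^yw\|,\qquad \|w\|_0=\|e^y\sech(\lambda y/2)w\|,\qquad \|w\|_*=\|e^y\cosh(\lambda y/2)w\|.
\end{gather*}
Say that a function $G$ has order $j$ if $|G|\leq C\lambda^je^{-3\lambda|y|/2}$. Then
\begin{gather}\label{ord}
\|G\|_*\leq C\lambda^{j-1/2},\qquad |\la G,\eta\ra|\leq C\lambda^{j-1/2}\|\eta\|_0,\qquad |\la G,\eta^2\ra|\leq C\lambda^j\|\eta\|_0^2.
\end{gather}
The soliton $Q$ has order $2$. Each $\partial_y$ raises this order by one, and each $\partial_\kappa$ or factor $y$ lowers it by one. Moreover, $\|Q'\|^2\asymp\lambda^5$, $|H_\theta|\leq C\beta\lambda^3$, and \eqref{A} implies $\|\eta\|_0\leq C\delta\lambda^{1/2}$. Hence \eqref{M1} and \eqref{M2} yield
\begin{gather}\label{km}
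|\dot\kappa|\leq C\lambda\big(\beta+\|\eta\|_0^2\big),\qquad |m|\leq C\big(\beta/\lambda+\lambda^{1/2}\|\eta\|_0\big)\leq C\delta\lambda.
\end{gather}

\subsection{Removal of the soliton}
Put $\omega=\kappa\tanh\kappa y$, so that $Q'=-2\omega Q$, and define
\begin{gather*}
\mathcal G\eta(y)=-\frac1{Q(y)}\int_y^{\pm\infty}Q\eta\,dy'\quad(\pm y>0),\qquad \mathcal K=4\omega\,\mathcal G,\qquad \mathcal D=1+\mathcal K.
\end{gather*}
If $\la\eta,Q\ra=0$, then $w=\mathcal G\eta$ is the only $H^1$ solution of $w'-2\omega w=\eta$, and $\mathcal D\eta=w'+2\omega w$. Let $\mathcal Aw=4\kappa^2w'-w'''-3(Qw)'$. Using $Q=2\omega'=2(\kappa^2-\omega^2)$, one checks the linearized Miura identities
\begin{gather*}
\partial_yL(\partial_y-2\omega)=(\partial_y-2\omega)\mathcal A,\qquad (\partial_y+2\omega)\mathcal A=(4\kappa^2\partial_y-\partial_y^3)(\partial_y+2\omega).
\end{gather*}
Thus $\mathcal D\partial_yL\eta=(4\kappa^2\partial_y-\partial_y^3)\mathcal D\eta$. Also $\mathcal DQ'=0$, because $\mathcal GQ'=Q/2$. Therefore $\psi=\mathcal D\eta$ satisfies an equation with constant coefficients in $y$:
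\begin{gather}
\label{psi}\psi_t=4\kappa^2\psi_y-\psi_{yyy}+f_y+g+h,\\
\nonumber g=\mathcal Kf_y+\dot\kappa(\partial_\kappa\mathcal K)\eta+\mathcal DF,\qquad h=-\mathcal D\big(\dot\kappa\,\partial_\kappa Q+(\tilde VQ)_y\big).
\end{gather}
Let $\Pi$ be the orthogonal projection onto $\{Q,Q'\}^\perp$. Solving $w'+2\omega w=\psi$, we recover the radiation:
\begin{gather*}
\eta=\mathcal M\psi:=\Pi\Big(\psi+2Q'(y)\int_0^y\frac{\psi}{Q}\,dy'\Big).
\end{gather*}

If $y$ and $y'$ have the same sign and $|y'|\geq|y|$, then $Q(y')/Q(y)\leq4e^{-2\kappa|y-y'|}$, and the $\kappa$-derivative of $\log(Q(y')/Q(y))$ is $\cO(|y-y'|)$. So for $j\leq2$ the $j$-th $\kappa$-derivatives of $\mathcal K$, $\mathcal M-1$ and $\Pi-1$ have integral kernels bounded by $C\lambda^{1-j}e^{-3\lambda|y-y'|/2}$. Integration by parts gives $\mathcal Kf_y=4\omega f+2\mathcal K(\omega f)$. The three weights have logarithmic derivatives of size at most $1+\lambda/2$. By Schur's test, in each of the three norms,
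\begin{gather}\label{ops}
\|\partial_\kappa^j\mathcal D\|+\|\partial_\kappa^j\mathcal M\|+\|\partial_\kappa^j\Pi\|\leq C\lambda^{-j},\qquad \|\partial_\kappa^j(\mathcal K\partial_y)\|\leq C\lambda^{1-j},\qquad j\leq2.
\end{gather}

Define $\chi=e^{2y}(2+\tanh(\lambda y/2))$ and $\mathcal V[\psi]=\int\chi\psi^2\,dy\asymp\|\psi\|_+^2$.

\begin{Lem}\label{Lem1}
Let $\kappa\geq\frac9{10}\lambda$, and let $\psi$ solve \eqref{psi} with arbitrary $f,g,h$, all four functions being continuous in $t$ in the norms below. Then, in the sense of distributions in $t$,
\begin{gather*}
\frac{d}{dt}\mathcal V[\psi]+c\big(\lambda^2\|\psi\|_+^2+\lambda^3\|\psi\|_0^2\big)\leq C\big(\|f\|_+^2+\lambda^{-2}\|g\|_+^2+\lambda^{-3}\|h\|_*^2\big).
\end{gather*}
\end{Lem}
\begin{proof}
Mollification in $y$ commutes with the equation, so we may assume that $\psi$ is smooth. Then
\begin{gather*}
\dot{\mathcal V}=\int\Big(-3\chi_y\psi_y^2-(4\kappa^2\chi_y-\chi_{yyy}-\chi_t)\psi^2-2f(\chi\psi_y+\chi_y\psi)+2\chi\psi(g+h)\Big)dy.
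\end{gather*}
Here $\chi_y=2\chi+\frac\lambda2e^{2y}\sech^2(\lambda y/2)$. For large $\lambda$ we have $\chi_y\leq\lambda\chi$, $|\chi_{yyy}|\leq2\lambda^2\chi_y$ and $|\chi_t|\leq C\chi/t$. Thus the integral of the first two terms is at most $-c(\|\psi_y\|_+^2+\lambda^2\|\psi\|_+^2+\lambda^3\|\psi\|_0^2)$. The integral of the other two is at most $C\|f\|_+(\|\psi_y\|_++\lambda\|\psi\|_+)+C\|g\|_+\|\psi\|_++C\|h\|_*\|\psi\|_0$. Young's inequality completes the proof.
\end{proof}

\begin{Lem}\label{Lem2}
If $\delta$ is small enough, then as long as \eqref{A} holds,
\begin{gather}
\label{loc1}\|\eta(t)\|_+\leq C\|\eta(t_0)\|_+\exp\Big(-c\int_{t_0}^t\lambda^2dt'\Big)+C\frac{\beta}{\lambda},\\
\label{loc2}\int_{t_0}^t\lambda^3\|\eta\|_0^2\,dt'\leq C\|\eta(t_0)\|_+^2+C\int_{t_0}^t\beta^2dt'.
\end{gather}
\end{Lem}
\begin{proof}
By \eqref{ops}, the corresponding norms of $\eta$ and $\psi$ are comparable. From \eqref{VF}, \eqref{ord}, \eqref{km} and \eqref{ops} we get, with $C$ independent of $\delta$,
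\begin{gather*}
\|f\|_+\leq C\delta\lambda\|\eta\|_+,\quad \|g\|_+\leq C\big(\delta\lambda^2\|\eta\|_++\beta/t\big),\quad \|h\|_*\leq C\big(\beta\lambda^{3/2}+\delta\lambda^2\|\eta\|_0\big).
\end{gather*}
For small $\delta$, Lemma~\ref{Lem1} gives $\dot{\mathcal V}+c(\lambda^2\mathcal V+\lambda^3\|\eta\|_0^2)\leq C\beta^2$. Both estimates follow, since the logarithmic derivative of $\beta/\lambda$ is $\cO(1/t)=o(\lambda^2)$.
\end{proof}

\subsection{Reduced system}
Suppose now that, in addition to \eqref{A},
\begin{gather}\label{B}
\|\eta\|_+\leq C\beta/\lambda.
\end{gather}
By \eqref{loc1}, this bound persists, with a larger constant, if it holds at $t_0$. It implies $|\dot\kappa|\leq C\beta\lambda$ and $|m|\leq C\beta\lambda^{-1/2}$. The term of \eqref{M2} that is linear in $\eta$ is too large to be neglected, and it is removed by a shift of the phase. Put
\begin{gather*}
\zeta(y)=\int_{-\infty}^y\partial_\kappa Q\,dy',\qquad J=\la\zeta,\eta\ra,\qquad \vartheta=\theta+\frac J{8\kappa^2},\qquad \Gamma=\frac1t+\frac\beta\lambda.
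\end{gather*}
The function $\zeta=2(1+\tanh\kappa y)+2\kappa y\sech^2\kappa y$ tends to $4$ as $y\to+\infty$, and $\|e^{-y}\zeta\|\leq C$. Hence $|J|\leq C\beta/\lambda$. The function $\partial_\kappa\zeta$ has order $-1$.

\begin{Lem}\label{Lem3}
Under \eqref{A} and \eqref{B},
\begin{gather}\label{red}
\dot\vartheta=\frac{H_\kappa}{8\kappa^2}+\frac{H_\theta}{8\kappa^4}+r_1,\qquad \dot\kappa=-\frac{H_\theta}{8\kappa^2}+r_2,\qquad |r_1|+|r_2|\leq C\beta\Gamma,
\end{gather}
where $H$ is evaluated at $(\vartheta,\kappa,t)$. If $l=1$, then also $|r_2|\leq C\lambda^{-2}(\beta^2+\lambda^3\|\eta\|_0^2)$.
\end{Lem}
\begin{proof}
Pair \eqref{eta} with $\zeta$. This is justified by a cutoff at $+\infty$, since $e^y\eta\in L^2$. We have
\begin{gather*}
\la\zeta,\partial_yL\eta\ra=8\kappa\la Q,\eta\ra=0,\qquad \la\zeta,Q'\ra=-8\kappa^2,\qquad \la\zeta,\partial_\kappa Q\ra=8,\\
H_\kappa(\theta)=8\kappa^2(\dot\theta-m)+\la\partial_\kappa Q,\tilde VQ\ra.
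\end{gather*}
Together with \eqref{M1}, these relations give $8\kappa^2\dot\vartheta=H_\kappa(\vartheta)-8\dot\kappa+e_1$ and $8\kappa^2\dot\kappa=-H_\theta(\vartheta)+e_2$, where
\begin{gather}\label{e12}
\begin{split}
e_1&=\dot\kappa\la\partial_\kappa\zeta,\eta\ra-\la\partial_\kappa Q,f\ra+\la\zeta,F\ra-2J\dot\kappa/\kappa+H_\kappa(\theta)-H_\kappa(\vartheta),\\
e_2&=\dot\kappa\la\partial_\kappa Q,\eta\ra+\la Q',\tilde V\eta+3\eta^2\ra+\la Q,F\ra+H_\theta(\vartheta)-H_\theta(\theta).
\end{split}
\end{gather}
Note that $|H_{\theta\theta}|+\lambda|H_{\theta\kappa}|\leq C\beta\lambda^3$. By \eqref{ord} and \eqref{B},
\begin{gather*}
|e_1|\leq C\Big(\frac{\beta^2}\lambda+\frac\beta t\Big)=C\beta\Gamma,\qquad |e_2|\leq C\big(\beta^2+\lambda^3\|\eta\|_0^2+\lambda\|F\|_\infty\big)\leq C\lambda^2\beta\Gamma.
\end{gather*}
It remains to put $r_2=e_2/(8\kappa^2)$ and $r_1=(e_1-8r_2)/(8\kappa^2)$.
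\end{proof}

The term $H_\theta/(8\kappa^4)$ in \eqref{red} is not Hamiltonian. It is the recoil of the shelf that a soliton of changing amplitude leaves behind, and it agrees with the formal theory~\cite{KM77,GPT94}.

\section{Asymptotic regimes}\label{sec4}

We begin with excitations that are too weak to sustain a resonance.

\begin{Th}\label{Th1}
If $\sigma>1$, every solution of \eqref{KdV} in $\mathcal X$ is bounded in $H^1$ as $t\to\infty$. If $\sigma=1$ and $\beta_0\sup(-W')<3b/2$, there are no phase-locked solutions.
\end{Th}
\begin{proof}
Let $E_0=\int(\frac12v_z^2-v^3)\,dz$. Equation \eqref{veq} gives
\begin{gather*}
\frac d{dt}\|v\|^2=\int(2Fv-V_zv^2)\,dz,\quad
\dot E_0=\int\Big(2V_zv^3-\tfrac32V_zv_z^2+\tfrac12V_{zzz}v^2-F_{zz}v-3Fv^2\Big)dz.
\end{gather*}
If $\sigma>1$, then $\beta$ is integrable, and $\|v\|$ is bounded by \eqref{VF}. The inequality $\int|v|^3\leq\|v\|^{5/2}\|v_z\|^{1/2}$ now gives $\|v_z\|^2\leq4E_0+C$ and $|\dot E_0|\leq C\beta(E_0+C)$, with constants that depend on the solution. Hence $E_0$ is bounded. If $\sigma=1$, the first identity gives $\|v\|^2=\cO(t^{\beta_0\sup(-W')})=o(t^{3b/2})$, which excludes phase locking.
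\end{proof}

From now on $0<\sigma\leq1$. Put $p=\sqrt{24/\beta}\,(\kappa-\lambda)$. The \emph{resonance zone} is the square $|\theta|\leq R$, $|p|\leq R$. Lemma~\ref{Lem2} controls the radiation near the soliton and ahead of it. To close the estimates we need a bound on the whole line. Define
\begin{gather*}
\cN=\tfrac12\|\eta_y\|^2+2\lambda^2\|\eta\|^2,\qquad n=\lambda^{-3}\cN,\qquad\text{so that}\quad\|\eta\|_\infty^2\leq\|\eta\|\|\eta_y\|\leq\tfrac12n\lambda^2.
\end{gather*}
The radiation is called \emph{admissible} at time $t_0$ if $n(t_0)<\delta^2/2$ and $\|\eta(t_0)\|_+<R$. For large $t_0$ this is true whenever $\|\eta\|_{H^1}+\|\eta\|_+<R$.

Consider the energy $E=\int\big(\frac12v_z^2-v^3+\frac12(\dot S-V)v^2\big)dz$. Substitution of \eqref{dec} gives
\begin{gather*}
E+H(\theta,\kappa,t)=\cN-\la\tilde VQ,\eta\ra-\int\big(\tfrac12V+3Q+\eta\big)\eta^2\,dy.
\end{gather*}
Therefore, under \eqref{A} and the bound $\|\eta\|_+\leq C$,
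\begin{gather}\label{E0}
E+H(\theta,\kappa,t)=\cN\big(1+\cO(1/\lambda)\big)+\cO(\lambda^2).
\end{gather}
Equation \eqref{veq} has the form $v_t=\partial_zE'(v)+F$, so $\dot E=\frac12\int(\ddot S-V_t)v^2\,dz+\la F,E'(v)\ra$. Here
\begin{gather*}
E'(v)=(\dot S-4\kappa^2-V)Q-\eta_{yy}+(\dot S-V-6Q-3\eta)\eta,
\end{gather*}
and \eqref{VF}, \eqref{A} give $|\la F,E'(v)\ra|\leq C\beta\lambda^3/t$. Since $\|v\|^2=\frac{16}3\kappa^3+\|\eta\|^2$ and $\ddot S=4b\lambda^2/t$, we obtain
\begin{gather}\label{E1}
\dot E\leq\tfrac83\ddot S\kappa^3+\frac{b+C\beta}t\,\cN+\frac{C\beta\lambda^3}t.
\end{gather}
Let $H_*(t)=-\frac{64}{15}\lambda^5$ be the value of $H$ at $\kappa=\lambda$, $V=0$. Then $\dot H_*=-\frac83\ddot S\lambda^3$.

\begin{Lem}\label{Lem4}
Let the radiation be admissible at $t_0$. As long as $(\theta,p)$ stays in the resonance zone, \eqref{A} holds and
\begin{gather}\label{glob}
n(t)\leq2(t_0/t)^\epsilon n(t_0)+Ct^{-\epsilon}.
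\end{gather}
\end{Lem}
\begin{proof}
Estimate \eqref{glob} implies $\|\eta\|_\infty<\delta\lambda$, so by continuity it suffices to prove it under \eqref{A}. Put $Y=\lambda^{-3}(E+H_*-\lambda\ddot S\theta)$. In the resonance zone $H-H_*=\cO(\beta\lambda^3)$. By \eqref{loc1} and \eqref{E0},
\begin{gather*}
Y=n\big(1+\cO(1/\lambda)\big)+\cO(t^{-2\epsilon}).
\end{gather*}
The definition of $m$ gives $\frac83(\kappa^3-\lambda^3)=\lambda\dot\theta+\cO(\lambda\beta+\lambda|m|)$. Hence \eqref{E1} yields
\begin{gather*}
t\dot Y\leq(b+C\beta)n-\tfrac{3b}2Y+C\big(\beta+t^{-1}+|m|\big)\leq-\tfrac b4n+C\big(t^{-2\epsilon}+|m|\big).
\end{gather*}
For $\epsilon<b/8$ it follows that $\frac d{dt}(t^\epsilon Y)\leq Ct^{\epsilon-1}(t^{-2\epsilon}+|m|)$. By \eqref{km} and \eqref{loc1}, $|m|\leq C\beta+C\lambda^{1/2}\exp(-c\int_{t_0}^t\lambda^2dt')$. So the integral of the right-hand side over $[t_0,\infty)$ is at most $C$, and \eqref{glob} follows.
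\end{proof}

Next we write \eqref{red} as a perturbed pendulum. Define
\begin{gather*}
N=\tfrac83\lambda^3\beta,\qquad q=\frac{\lambda\ddot S}N=\frac{3b}{2t\beta},\qquad \Omega=\lambda\sqrt{\frac{8\beta}3},\qquad \nu_1=\frac{2b-\sigma}{2t},\qquad \nu_2=\frac\beta{3\lambda},
\end{gather*}
and note that $\Gamma/\Omega=\cO(t^{-\epsilon})$. Let $\cH(\vartheta,p,t)=(H(\vartheta,\kappa,t)-H_*)/N+q\vartheta$. With $\iota=\sqrt{\beta/24}/\lambda$ we have $\kappa=\lambda(1+\iota p)$ and
\begin{gather}\label{cH}
\cH=\frac1{2\iota^2}\int_0^{\iota p}(1+r)^2(2r+r^2)\,dr+\frac{3(1+\iota p)^3}{4\beta}\int V\Big(\vartheta+\frac r\kappa,t\Big)\sech^4r\,dr+q\vartheta.
\end{gather}
By \eqref{VF}, the estimates
\begin{gather}\label{Has}
\cH=\frac{p^2}2+\Phi(\vartheta)+\cO(t^{-\epsilon}),\qquad \partial_t\cH=\cO(t^{-1-\epsilon})
\end{gather}
hold on bounded sets, and they may be differentiated in $(\vartheta,p)$.

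\begin{Lem}\label{Lem5}
In the resonance zone, under \eqref{A} and \eqref{B},
\begin{gather}\label{pend}
\dot\vartheta=\Omega\frac{\lambda^2}{\kappa^2}\cH_p+\nu_2\cH_\vartheta+\cO(\Gamma t^{-\epsilon}),\qquad
\dot p=-\Omega\frac{\lambda^2}{\kappa^2}\cH_\vartheta-\nu_1\cH_p+\cO(\Gamma t^{-\epsilon}).
\end{gather}
\end{Lem}
\begin{proof}
We have $H_\kappa=N\sqrt{24/\beta}\,\cH_p$, $H_\theta=N(\cH_\vartheta-q)$ and $N\sqrt{24/\beta}=8\lambda^2\Omega$. Also $N/(8\lambda^4)=\nu_2$ and $\nu_2q=\cO(1/(t\lambda))$. This gives the first equation. Since $Nq=8\lambda^2\dot\lambda$, the second equation of \eqref{red} becomes
\begin{gather*}
\dot p=\frac{\sigma p}{2t}-\Omega\frac{\lambda^2}{\kappa^2}\cH_\vartheta+\sqrt{\frac{24}\beta}\Big(\dot\lambda\Big(\frac{\lambda^2}{\kappa^2}-1\Big)+r_2\Big).
\end{gather*}
The last term equals $-bp/t+\cO(\iota/t+\sqrt\beta\,\Gamma)$, and $p=\cH_p+\cO(t^{-\epsilon})$.
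\end{proof}

The coefficient $\nu_1$ is the logarithmic growth rate of the area $\lambda^2\sqrt\beta$ of the resonance zone in the symplectic measure $\kappa^2d\kappa\,d\theta$. When it is positive, it damps the oscillations of the phase. The coefficient $\nu_2$ comes from the radiation and always excites them.

\section{Stability of phase locking}\label{sec5}

Let \eqref{well} hold. The balance of the two effects is measured by
\begin{gather*}
\gamma(t)=\nu_2\Phi''(\theta_0)-\nu_1,\qquad
\gamma_*=\lim_{t\to\infty}t\gamma(t)=
\begin{cases}
\dfrac\sigma2-b,&\sigma>1-\dfrac b2,\\[2mm]
\dfrac\sigma2-b+\dfrac{2\beta_0\Phi''(\theta_0)}{3\sqrt{s(1+b)}},&\sigma=1-\dfrac b2,\\[3mm]
+\infty,&\sigma<1-\dfrac b2.
\end{cases}
\end{gather*}

\subsection{Lyapunov function}
Let $I=[\theta_-,\theta_+]$ be any interval that contains $\theta_0$ in its interior and no other critical point of $\Phi$. The function $\rho(\theta)=\Phi'(\theta)/(\theta-\theta_0)$ has a positive minimum $\rho_-$ and a maximum $\rho_+$ on $I$. If $\gamma_*\neq0$, we require that both limits $\lim t(\nu_2\rho_\pm-\nu_1)$ have the sign of $\gamma_*$. This is automatic unless $\sigma=1-b/2$, and in that case it holds for short $I$. Put
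\begin{gather*}
\mathcal U=\frac{p^2}2+\Phi(\theta)-\Phi(\theta_0),\qquad \alpha_*=\min_\pm\Phi(\theta_\pm)-\Phi(\theta_0),\qquad \mathcal B_\alpha=\{(\theta,p):\theta\in I,\ \mathcal U<\alpha\}.
\end{gather*}
Take $R$ so large that the closure of $\mathcal B_{\alpha_*}$ lies inside the resonance zone, and let $\mathcal R=I\times[-R,R]$.

Let $k(t)$ be a linear combination of $\nu_1$ and $\nu_2$ with constant coefficients, and define
\begin{gather*}
\cL=\cH-\Phi(\theta_0)+\frac k\Omega\,\cH_p\,(\vartheta-\theta_0).
\end{gather*}
By \eqref{Has} and \eqref{pend},
\begin{gather}\label{DL}
\dot\cL=(k-\nu_1)\cH_p^2+\nu_2\cH_\vartheta^2-k(\vartheta-\theta_0)\cH_\vartheta+\partial_t\cH+\cO\Big(\Gamma t^{-\epsilon}|\nabla\cH|+\frac{\Gamma^2}\Omega\Big).
\end{gather}
Since $\vartheta-\theta=\cO(t^{-\epsilon})$, on $\mathcal R$ we have $\cL=\mathcal U+\cO(t^{-\epsilon})$ and
\begin{gather}\label{DL1}
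\dot\cL=(k-\nu_1)p^2+\big(\nu_2\rho(\theta)-k\big)\rho(\theta)(\theta-\theta_0)^2+\cO(\Gamma t^{-\epsilon}).
\end{gather}
Note also that $\mathcal U\asymp p^2+(\theta-\theta_0)^2$ on $\mathcal R$.

\subsection{Stable locking}

\begin{Th}\label{Th2}
Let \eqref{well} hold with $\gamma_*<0$; this is the case if $1-b/2<\sigma<2b$. Let $0<\alpha<\alpha_*$, and let $t_0$ be large enough. Then every solution of \eqref{KdV} that has $(\theta,p)\in\mathcal B_\alpha$ and admissible radiation at time $t_0$ is phase-locked. The point $(\theta,p)$ stays in $\mathcal B_{\alpha_*}$, and for some $\epsilon_1>0$, as $t\to\infty$,
\begin{gather}\label{as}
\begin{split}
&\theta=\theta_0+\cO(t^{-\epsilon_1}),\qquad \kappa=\lambda+\cO(\sqrt\beta\,t^{-\epsilon_1}),\\
&\|u-Q_\kappa(\cdot-S-\theta)\|_\infty=\cO(\lambda t^{-\epsilon_1}),\qquad \|u\|^2=\tfrac{16}3\lambda^3\big(1+\cO(t^{-\epsilon_1})\big).
\end{split}
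\end{gather}
These initial data form a nonempty open subset of $\mathcal X$.
\end{Th}
\begin{proof}
The condition $\gamma_*<0$ implies $\sigma<2b$ and $\Gamma\asymp1/t$. By Lemma~\ref{Lem4}, \eqref{A} holds while $(\theta,p)$ is in the resonance zone.

First consider the short interval $[t_0,t_1]$, where $t_1=t_0+\lambda(t_0)^{-3/2}$. By \eqref{km}, $|\dot\theta|\leq C\lambda$, so $\theta$ changes by $\cO(\lambda^{-1/2})$. By \eqref{km} and \eqref{loc2}, $\kappa-\lambda$ changes by $\cO(\beta\lambda^{-1/2}+\lambda^{-2}+\lambda^{-1/2}/t_0)$. This is $o(\sqrt\beta)$, because $\lambda^2\sqrt\beta\to\infty$. Thus $(\theta,p)$ moves by $o(1)$. Since $\int_{t_0}^{t_1}\lambda^2dt\geq\lambda(t_0)^{1/2}$, estimate \eqref{loc1} gives \eqref{B} for $t\geq t_1$.

Now take $k=(\nu_1+\nu_2\rho_+)/2$. Both $k-\nu_1$ and $\nu_2\rho-k$ are at most $(\nu_2\rho_+-\nu_1)/2\leq-c/t$. Hence \eqref{DL1} gives
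\begin{gather*}
\dot\cL\leq-\frac ct\,\cL+Ct^{-1-\epsilon}
\end{gather*}
as long as $(\theta,p)\in\mathcal B_{\alpha_*}$. It follows that $\mathcal U\leq\alpha+o(1)$, so the point never leaves $\mathcal B_{\alpha_*}$, and that $\mathcal U$ decays like a power of $t$. Together with \eqref{glob} and $\phi=\cO(\beta)$, this proves \eqref{as}. The set of initial data is open because the decomposition \eqref{dec} is continuous.
\end{proof}

\subsection{Unstable locking}
Fix a function $\xi\in\mathcal X$ with
\begin{gather}\label{xi}
\|\xi\|_{H^1}\leq R,\qquad \|\xi\|_+\leq R\beta(t_0)/\lambda(t_0).
\end{gather}
Consider the two-parameter family of solutions with $(\theta,p)\in\mathcal R$ and $\eta=\Pi\xi$ at $t=t_0$. The choice $\xi=0$ corresponds to pure solitons. Let $Z\subset\mathcal R$ be the compact set of initial points for which $(\theta,p)$ stays in $\mathcal R$ for all $t\geq t_0$. Here $n(t_0)\leq C/\lambda$. By Lemmas~\ref{Lem2} and~\ref{Lem4}, these solutions satisfy \eqref{A}, \eqref{B} and $\|\eta\|_\infty=o(\lambda)$ while they are in $\mathcal R$.

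\begin{Lem}\label{Lem6}
Take two solutions that start at different points of $Z$. Let $\Delta$ denote their difference at equal $t$ and $y$, and put $d=|\Delta\vartheta|+|\Delta p|$. Then $d>0$ and $|\Delta r_1|+|\Delta r_2|\leq C\beta\Gamma d$ for all $t\geq t_0$.
\end{Lem}
\begin{proof}
Put $d_1=|\Delta\theta|+|\Delta p|$. The terms of \eqref{M1}, \eqref{M2}, \eqref{psi} and \eqref{e12} depend on $\theta$ only through $V$ and $F$, whose $z$-derivatives obey the same bounds as $V$ and $F$. By \eqref{ord} and \eqref{ops}, a derivative in $\kappa$ gains a factor $1/\lambda$. So a change of $\theta$ and $\kappa$ alters each term estimated in section~\ref{sec3} by at most $Cd_1$ times its bound. The dependence on $\eta$ is at most quadratic. Using \eqref{B}, we find
\begin{gather}\label{dkm}
|\Delta\dot\kappa|\leq C\beta\big(\lambda d_1+\|\Delta\eta\|_+\big),\qquad |\Delta m|\leq C\big(\beta\lambda^{-1/2}d_1+\lambda^{1/2}\|\Delta\eta\|_+\big),\\
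\nonumber\|\Delta f\|_++\lambda^{-1}\|\Delta g\|_++\lambda^{-3/2}\|\Delta h\|_*\leq o(\lambda)\|\Delta\eta\|_++C\beta d_1.
\end{gather}
The relation $\eta=\mathcal M\psi$ gives $\|\Delta\eta\|_+\leq C(\|\Delta\psi\|_++\beta d_1/\lambda)$. The function $\Delta\psi$ solves \eqref{psi} with the value of $\kappa$ of the first solution and the sources $\Delta f+4\Delta(\kappa^2)\psi$, $\Delta g$, $\Delta h$, where $\psi$ belongs to the second solution. Since $\|\Delta(\kappa^2)\psi\|_+\leq C\beta d_1$, Lemma~\ref{Lem1} yields
\begin{gather*}
\frac d{dt}\mathcal V[\Delta\psi]+c\lambda^2\mathcal V[\Delta\psi]\leq C\beta^2d_1^2.
\end{gather*}
From \eqref{dkm} and the definition of $m$ we also get $|\dot d_1|\leq C\Omega d_1+C\lambda^{1/2}\|\Delta\eta\|_+$.

Put $\mathcal W=\lambda^2\mathcal V[\Delta\psi]/(\beta d_1)^2$. At $t_0$ we have $\mathcal W\leq C$, by \eqref{ops} and \eqref{xi}. Fix a large number $K$ and then take $t_0$ large. As long as $\mathcal W\leq K$, we have $|\dot d_1|\leq C\Omega d_1$, so $d_1$ does not vanish. Since $\Omega+1/t=o(\lambda^2)$, we also have $\dot{\mathcal W}\leq\lambda^2(C-c\mathcal W)$, with $C$ and $c$ independent of $K$. Hence $\mathcal W\leq K$ for all $t$, and $\|\Delta\eta\|_+\leq C\beta d_1/\lambda$.

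Consequently, the differences of $\eta$, $J$, $m$ and $\dot\kappa$ are at most $Cd_1$ times the bounds used for these quantities in Lemma~\ref{Lem3}. Thus $d\asymp d_1$, and \eqref{e12} gives $|\Delta e_1|+\lambda^{-2}|\Delta e_2|\leq C\beta\Gamma d$. This proves the claim.
\end{proof}

\begin{Th}\label{Th3}
Let \eqref{well} hold, let $t_0$ be large enough, and let $\xi$ satisfy \eqref{xi}.
\begin{itemize}
\item[(i)] If $\gamma_*\geq0$, then $Z$ contains a point whose solution is phase-locked and satisfies \eqref{as}.
\item[(ii)] If $\gamma_*>0$, in particular if $\sigma>2b$ or $\sigma<1-b/2$, then $Z$ has Lebesgue measure zero.
\end{itemize}
\end{Th}
\begin{proof}
(i) Take $k=(\nu_1+\nu_2\Phi''(\theta_0))/2$. Then $k-\nu_1=\gamma/2$ and $\nu_2\rho-k=\gamma/2+\cO(\Gamma|\theta-\theta_0|)$. If $\gamma_*>0$, then $\gamma\geq c\Gamma$. If $\gamma_*=0$, then $\Gamma\asymp1/t$ and $\gamma=o(1/t)$. In both cases \eqref{DL1} shows that, at the points of $\mathcal R$ where $\cL=t^{-\epsilon/2}$,
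\begin{gather}\label{exit}
\dot\cL\geq-o(t^{-1-\epsilon/2})>\frac d{dt}\,t^{-\epsilon/2}.
\end{gather}
Fix $\alpha\in(0,\alpha_*)$. For an initial point in the closed topological disc $\overline{\mathcal B}_\alpha$, let $\tau\geq t_0$ be the first time at which $\cL\geq t^{-\epsilon/2}$. Suppose that $\tau$ is always finite. Then it is continuous by \eqref{exit}, and $\tau=t_0$ on the boundary of the disc. At time $\tau$ we have $\mathcal U>0$. Thus $(\theta(\tau),p(\tau))$ defines a continuous map of the disc into the plane that is the identity on the boundary and omits the interior point $(\theta_0,0)$. No such map exists. So $\cL<t^{-\epsilon/2}$ for all $t$ along some solution, and \eqref{as} follows with the help of \eqref{glob}.

(ii) Take $k=(\nu_1+\nu_2\rho_-)/2$. Both $k-\nu_1$ and $\nu_2\rho-k$ are at least $c\Gamma$, so $\dot\cL\geq c\Gamma(\cL-Ct^{-\epsilon})$ in $\mathcal R$. Since $\int^\infty\Gamma\,dt=\infty$, every solution from $Z$ satisfies $\cL\leq t^{-\epsilon/2}$ for all $t$. Hence the set $Z_t$ of the points $(\vartheta(t),\kappa(t))$ of these solutions lies in the region $|\vartheta-\theta_0|+|p|\leq Ct^{-\epsilon/4}$.

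By Lemma~\ref{Lem6}, $r_1$ and $r_2$ are functions on $Z_t$ with Lipschitz constant $C\beta\Gamma$ in the variables $(\vartheta,p)$. Extend them to the plane by the formula
\begin{gather*}
\hat r_j(\vartheta,p,t)=\min_{Z_t}\big\{r_j(\vartheta',p',t)+C\beta\Gamma\big(|\vartheta-\vartheta'|+|p-p'|\big)\big\}.
\end{gather*}
The extensions are continuous in $t$ and have the same Lipschitz constant. With $\hat r_j$ in place of $r_j$, system \eqref{red} is a planar Lipschitz system whose flow carries $Z_{t_0}$ onto $Z_t$. Its Hamiltonian part preserves the measure $\mathfrak m=\kappa^2d\vartheta\,d\kappa$. So, almost everywhere near $Z_t$, its divergence with respect to $\mathfrak m$ equals
\begin{gather*}
\frac{H_{\theta\theta}}{8\kappa^4}+\cO(\sqrt\beta\,\Gamma)=\nu_2\Phi''(\theta_0)+o(\Gamma).
\end{gather*}
Liouville's formula, which is valid for Lipschitz fields, gives
\begin{gather*}
\mathfrak m(Z_{t_0})\exp\int_{t_0}^t\big(\nu_2\Phi''(\theta_0)-o(\Gamma)\big)dt'\leq\mathfrak m(Z_t)\leq C\lambda^2\sqrt\beta=C(t_0)\exp\int_{t_0}^t\nu_1\,dt'.
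\end{gather*}
Since $\gamma\geq c\Gamma$, letting $t\to\infty$ gives $\mathfrak m(Z_{t_0})=0$. At $t=t_0$ the difference $\vartheta-\theta$ depends only on $\kappa$, so $Z$ is a null set as well.
\end{proof}

\section{Capture into resonance}\label{sec6}

The solitons of Theorem~\ref{Th2} start inside the well. We now show that the well also captures free solitons, whose initial speed exceeds that of the wave by any given factor.

\begin{Th}\label{Th4}
Let $l=1$ and $W=B\cos z$, where $B>0$, $a>0$ and $1-b/2<a<\min\{1,2b\}$. Let $R_0>1$, let $t_0$ be large enough, and put $\kappa_0=R_0\lambda(t_0)$. Then there is $x_0\in\mathbb R$ such that the solution with $u(x,t_0)=Q_{\kappa_0}(x-x_0)$ is phase-locked and satisfies \eqref{as} with $\theta_0=\pi$. The same is true for all initial data in a neighbourhood of $Q_{\kappa_0}(\cdot-x_0)$ in $\mathcal X$.
\end{Th}
\begin{proof}
Put $\mu=\nu_1/\Omega$. This function is positive and decreasing, and under the present assumptions
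\begin{gather*}
\Gamma\asymp1/t,\qquad \nu_2=\cO(t^{-1-\epsilon}),\qquad q\downarrow0,\qquad q\lambda\to\infty,\qquad \mu=o(q).
\end{gather*}
We fix a large $R>R_0+1$, then a small $\Lambda>0$, and then a large $t_0$. Since $\eta(t_0)=0$, the bound \eqref{B} holds as long as \eqref{A} does.

\emph{Step 1. Approach to the resonance.} Let $w=\kappa-\lambda$ and
\begin{gather*}
P=H(\vartheta,\kappa,t)-H_*-N(B+\Lambda q).
\end{gather*}
Initially $w>0$ and $P\asymp\lambda^5$. The integral term of $H$ is at most $NB(\kappa/\lambda)^3$. So, under \eqref{A} and for $w\geq0$,
\begin{gather*}
P\leq C\lambda^3w^2+C\beta\lambda^2w-N\Lambda q\leq C\lambda^3w^2-\tfrac12N\Lambda q.
\end{gather*}
Thus $w\geq c\sqrt{\Lambda\beta q}$ as long as $P\geq0$. During this time \eqref{red} gives
\begin{gather*}
\dot P=-\tfrac83\ddot S(\kappa^3-\lambda^3)+\cO\big(\beta\lambda^3(1+w)/t\big)\leq-c\lambda^4w/t<0.
\end{gather*}
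Hence $\frac d{dt}\sqrt P\leq-c\lambda^{5/2}/t$. Provided that \eqref{A} persists, $P$ has a first zero $\tau\leq Ct_0$, and this zero is simple.

Let us check \eqref{A} on $[t_0,\tau]$. The part of $H-H_*$ without $V$ is $\lambda^5$ times an increasing function of $\kappa/\lambda\geq1$. Since $P$ decreases, $\kappa/\lambda\leq R_0+1$. Next put $Y_1=E+H(\vartheta,\kappa,t)$. By \eqref{E0}, $Y_1=\cN(1+o(1))+\cO(\lambda^2)$. By \eqref{E1} and Lemma~\ref{Lem3},
\begin{gather*}
\dot Y_1\leq\frac Ct\big(\cN+\beta\lambda^3\big)+C\lambda^4|r_2|,\qquad \lambda^4|r_2|\leq C\lambda^2\big(\beta^2+\lambda^3\|\eta\|_0^2\big).
\end{gather*}
By \eqref{loc2}, the integral of $\lambda^4|r_2|$ over a subinterval of $[t_0,Ct_0]$ is $\cO(\lambda^2\beta^2t_0)=o(\lambda^3)$. Gronwall's inequality gives $n=o(1)$, so \eqref{A} persists. From time $\tau$ on we use Lemma~\ref{Lem4}.

The quantities $\tau$ and $\vartheta(\tau)$ depend continuously on $x_0$, and a shift of $x_0$ by $2\pi$ shifts $\vartheta(\tau)$ by $2\pi$. Hence $\vartheta(\tau)$ takes all real values.

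\emph{Step 2. Passage over the crest.} By \eqref{cH} and \eqref{Has}, $\cH$ has a nondegenerate saddle $(\vartheta_s,p_s)$ near the origin, with critical value $\cH_s(t)=B+\cO(q^2)$. The next saddle is $(\vartheta_s+2\pi,p_s)$, with critical value $\cH_s+2\pi q$. Let $d$ be the distance from $(\vartheta,p)$ to the nearer of the two, and put $\cE=\cH-\cH_s$. Near the first saddle
\begin{gather}\label{sad}
\cE=\tfrac12(p-p_s)^2-\tfrac B2(\vartheta-\vartheta_s)^2+\cO\big((d+t^{-\epsilon})d^2\big),\qquad |\partial_t\cE|\leq Ct^{-1-\epsilon}d,
\end{gather}
and the expansion may be differentiated once in $(\vartheta,p)$. The same holds for $\cE-2\pi q$ near the second saddle.

At time $\tau$ we have $p>0$ and $\cE=q(\Lambda+\vartheta+o(1))$. Since $\mu=o(q)$, the intermediate value theorem provides $x_0$ such that
\begin{gather*}
-2\Lambda<\vartheta(\tau)<-\Lambda/2,\qquad \cE(\tau)=\Lambda^{3/2}\mu(\tau).
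\end{gather*}
Follow this solution while $\vartheta\leq\Lambda$ and $\frac12\leq\cE/\cE(\tau)\leq2$. By \eqref{sad}, $\cH_p\asymp d$ and $c\sqrt{\cE}\leq d\leq C\Lambda$, with constants independent of $\Lambda$. Then \eqref{pend} gives
\begin{gather*}
\dot\vartheta\asymp\Omega d,\qquad |\dot\cE|\leq C(d^2+t^{-\epsilon}d)/t.
\end{gather*}
So this stage lasts for a time $o(\tau)$, and $|d\cE/d\vartheta|\leq C\Lambda\mu$. The total change of $\cE$ is at most $C\Lambda^2\mu$, which is less than $\cE(\tau)/2$ for small $\Lambda$. Therefore the solution reaches $\vartheta=\Lambda$ at some time $\tau_1$, with $\cH_p\geq c\Lambda$. Define
\begin{gather*}
\cL_s=\cE+\frac\mu2\,\cH_p\,(\vartheta-\pi).
\end{gather*}
Then $\cL_s(\tau_1)\leq(3\Lambda^{3/2}-c\Lambda)\mu(\tau_1)\leq-c_1\mu(\tau_1)$ with some $c_1=c_1(\Lambda)>0$.

\emph{Step 3. Descent into the well.} Fix a small $\alpha>0$. Consider the region
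\begin{gather*}
\cL_s\leq-c_1\mu(t),\qquad \vartheta_s\leq\vartheta\leq\vartheta_s+2\pi,\qquad (\theta,p)\notin\mathcal B_\alpha,
\end{gather*}
in which $p^2\leq4B+o(1)$. We have $\cL_s=\cE+\cO(\mu d)$. Hence, in this region, $\cE\leq-c_1\mu/2$ in a fixed small neighbourhood of the first saddle, and $\cE-2\pi q\leq-q$ in a neighbourhood of the second. By \eqref{sad}, in both neighbourhoods $d\geq c\sqrt\mu$ and $(\vartheta-\pi)\cH_\vartheta\geq cd$. Outside them we use
\begin{gather*}
\cH_p^2+(\vartheta-\pi)\cH_\vartheta=p^2+B(\pi-\vartheta)\sin\vartheta+o(1)\geq c.
\end{gather*}
The region does not meet the lines $\vartheta=\vartheta_s$ and $\vartheta=\vartheta_s+2\pi$, because $\cL_s\geq-C\mu^2$ on them. Since $\dot q<0$, we have $\partial_t\cE\leq Ct^{-1-\epsilon}d$ everywhere in the region. Formula \eqref{DL} with $k=\nu_1/2$ now gives
\begin{gather*}
\dot\cL_s\leq-\frac{cd}t+Ct^{-1-\epsilon}d+\frac{C\mu}t\leq-\frac{cd}{2t}.
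\end{gather*}
As $\mu$ decreases, the solution can leave the region only by entering $\mathcal B_\alpha$. Until then $-Cd\leq\cL_s\leq-c_1\mu(\tau_1)$, so $d$ is bounded below by a positive constant. Since $\cL_s$ is bounded and $\int^\infty dt/t=\infty$, the solution enters $\mathcal B_\alpha$ at a finite time. The radiation is admissible at that time, by \eqref{B} and \eqref{glob}. Theorem~\ref{Th2} and continuous dependence on the initial data complete the proof.
\end{proof}

\section{Examples}\label{sec7}

{\bf 1}. Consider a harmonic wave with a linear chirp:
\begin{gather*}
u_t+6uu_x+u_{xxx}+Bt^{-a}\partial_x\big(u\cos(x-st^2)\big)=0,\qquad B>0.
\end{gather*}
Here $b=l=1$ and $\sigma=a$, and the height of a locked soliton is asymptotic to $st$.
\begin{itemize}
\item If $a>1$, all solutions are bounded.
\item If $a=1$, there is no locking for $B<3/2$, and there is stable locking for $B>3/2$.
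\item If $1/2<a<1$, locking is stable for every $B$, and free solitons can be captured.
\item If $a=1/2$, then $\gamma_*=2B/(3\sqrt{2s})-3/4$. Locking is stable for $B<\frac98\sqrt{2s}$ and unstable for $B>\frac98\sqrt{2s}$.
\item If $0<a<1/2$, locked solitons exist, but almost every soliton placed in the well leaves it.
\end{itemize}
Since $\nu_1>0$ for all $a\leq1$, the Hamiltonian part of \eqref{red} alone would predict stability in the last case.

{\bf 2}. Consider the forced KdV equation with an accelerating localized source:
\begin{gather*}
u_t+6uu_x+u_{xxx}=Bt^{-a}\partial_x\sech^2(x-st^{1+b}),\qquad B>0,\quad a\geq0.
\end{gather*}
Now $l=0$, $W=-B\sech^2z$ and $\sigma=a+b$. All solutions are bounded if $a+b>1$. If $a+b<1$, then \eqref{well} holds with $\theta_0=0$, and there are solutions of height $\asymp t^b$. They are stable for $1-3b/2<a<b$, and unstable for $a>b$ or $a<1-3b/2$. In particular, a source of constant strength holds an open set of solitons forever if $2/3<b<1$, while for $b<2/3$ the locking is unstable.

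\section{Conclusion}

An excitation that vanishes at infinity in time can capture a KdV soliton and amplify it without bound. If the effective potential has a well, locked solitons exist for all $0<\sigma\leq1$, and no solution is unbounded for $\sigma>1$. Their stability is decided by the sign of the explicit number $\gamma_*$, which compares the growth of the resonance zone with the reaction of the radiation.

Some questions are left open. Stability in the borderline case $\gamma_*=0$ is not decided. The fate of the solitons that leave the well is not described, and the probability of capture in Theorem~\ref{Th4} is not computed. Apart from global existence, integrability enters the proofs only through the operator $\mathcal D$, which suggests that the scheme extends to other equations with a weighted decay estimate for the linearized flow.

\end{document}
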